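# A Dichotomy for Linear Rank-Width with Two Forbidden Induced Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every pair of graphs $H_1,H_2$, whether the class of $(H_1,H_2)$-free graphs has bounded linear rank-width (equivalently, bounded linear clique-width). This solves an open problem of Dabrowski, Johnson and Paulusma. The corresponding classification for rank-width has had five open cases since 2018. We prove that four of these classes have bounded rank-width, including the two triangle-free ones. As a consequence:

- $(K_3,H)$-free graphs have bounded rank-width if and only if $H$-free bipartite graphs do;
- $(K_3,H)$-free graphs have bounded linear rank-width if and only if $H$ is edgeless or an induced subgraph of $K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,3}$ or $S_{1,2,2}$.

We follow a two-step strategy. We first show that a graph of large width contains a complicated piece that can be repeated indefinitely without leaving the class. We then describe the pieces that can be repeated.

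## 1 Introduction

Rank-width measures how well a graph decomposes along a tree of cuts of small rank. Linear rank-width asks for the cuts to be nested. The two parameters are bounded on the same classes as clique-width and linear clique-width, respectively (see [9, 20]). Many hard problems become tractable when they are bounded, so one would like to know on which hereditary classes this happens.

A graph is *$(H_1,H_2)$-free* if it contains neither $H_1$ nor $H_2$ as an induced subgraph. We write $H\subseteq_i G$ if $H$ is an induced subgraph of $G$. The tree $S_{i,j,k}$ consists of three paths, of lengths $i$, $j$ and $k$, with a common end. The *paw*, *diamond* and *gem* are the complements of $P_1+P_3$, $2P_1+P_2$ and $P_1+P_4$.

### Motivation

Two pairs $\{H_1,H_2\}$ are *equivalent* if one is obtained from the other by repeatedly complementing both graphs or exchanging $K_3$ and the paw. A long series of papers led to the following result.

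**Theorem 1.1** (see [3, 11]). *The class of $(H_1,H_2)$-free graphs has bounded rank-width if the pair is equivalent to one in which*

1. *$H_1\subseteq_i P_4$;*
2. *$H_1=K_s$ and $H_2=tP_1$;*
3. *$H_1\subseteq_i$ paw and $H_2\subseteq_i K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+P_2+P_3$, $P_1+P_5$, $P_1+S_{1,1,2}$, $P_2+P_4$, $P_6$, $S_{1,1,3}$ or $S_{1,2,2}$;*
4. *$H_1\subseteq_i$ diamond and $H_2\subseteq_i P_1+2P_2$, $3P_1+P_2$ or $P_2+P_3$;*
5. *$H_1\subseteq_i$ gem and $H_2\subseteq_i P_1+P_4$ or $P_5$;*
6. *$H_1\subseteq_i K_3+P_1$ and $H_2\subseteq_i K_{1,3}$; or*
7. *$H_1\subseteq_i\overline{2P_1+P_3}$ and $H_2\subseteq_i 2P_1+P_3$.*

*Every other pair gives unbounded rank-width, except possibly those equivalent to $(K_3,S_{1,2,3})$, $(K_3,P_1+S_{1,1,3})$, $(\mathrm{diamond},P_1+P_2+P_3)$, $(\mathrm{diamond},P_1+P_5)$ or $(\mathrm{gem},P_2+P_3)$.*

Open Problem 7.5 of [11] asks for a classification of the linear parameter. Dabrowski, Dross, Jeong, Kanté, Kwon, Oum and Paulusma [9] began this project in their study of tree pivot-minors. They proved that $(K_3,S_{1,2,2})$-free graphs have bounded linear rank-width.

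### Related Work

Brignall, Korpelainen and Vatter [7] proved that $(P_4,H)$-free graphs have bounded linear rank-width if and only if $H$ is a threshold graph; see [8] for an extension. Alecu, Kanté, Lozin and Zamaraev [1] found bipartite classes that separate the two parameters. For rank-width, $S_{1,2,3}$-free bipartite graphs were settled by Lozin [18], and all $H$-free bipartite graphs by Dabrowski and Paulusma [13]. The passage from bipartite to triangle-free graphs is studied in [10, 12].

General obstructions to small linear width have been found recently. Bojańczyk and Ohlmann [2] give induced obstructions within classes of bounded clique-width. The conjecture of Kanté and Kwon on excluding a tree as a vertex-minor is proved in [21]. Duron, Mählmann and Toruńczyk [14] prove a separator lemma for classes that avoid the patterns of Brignall and Cocks [6]. We rely on their lemma.

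### Our Focus and Results

Our main result leaves no open case.

**Theorem 1.2.** *The class of $(H_1,H_2)$-free graphs has bounded linear rank-width if and only if the pair is equivalent to one in which*

1. *$H_1\subseteq_i P_3$;*
2. *$H_1=P_4$ and $H_2$ is a threshold graph;*
3. *$H_1=K_s$ and $H_2=tP_1$;*
4. *$H_1\subseteq_i$ paw and $H_2\subseteq_i K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,3}$ or $S_{1,2,2}$;*
5. *$H_1\subseteq_i$ diamond and $H_2\subseteq_i P_1+P_2+P_3$ or $P_1+P_5$;*
6. *$H_1\subseteq_i K_3+P_1$ and $H_2\subseteq_i K_{1,3}$; or*
7. *$H_1\subseteq_i\overline{2P_1+P_3}$ and $H_2\subseteq_i 2P_1+P_3$.*

Three of these classes are exceptions in Theorem 1.1, so we must first bound their rank-width. Our method also covers $(K_3,S_{1,2,3})$, where the linear rank-width is unbounded.

**Theorem 1.3.** *The classes of $(K_3,S_{1,2,3})$-free, $(K_3,P_1+S_{1,1,3})$-free, $(\mathrm{diamond},P_1+P_2+P_3)$-free and $(\mathrm{diamond},P_1+P_5)$-free graphs have bounded rank-width.*

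Hence Colouring and Graph Isomorphism are polynomial-time solvable on these four classes [15, 17]. Together with Theorem 1.1, we also obtain the following.

**Corollary 1.4.** *The class of $(K_3,H)$-free graphs has bounded rank-width if and only if $H$ is edgeless or an induced subgraph of $K_{1,3}+3P_1$, $K_{1,3}+P_2$, $P_1+S_{1,1,3}$ or $S_{1,2,3}$.*

This is the list obtained in [13] for bipartite graphs.

Both theorems are proved by the same strategy. An *array* is a sequence of copies of one graph, with every two copies joined by the same rule.

> **Step 1.** Show that a class of unbounded width contains arrays built from complicated graphs.
>
> **Step 2.** Show that all arrays in the given class are built from simple graphs.

Section 3 carries out Step 1 for all classes with finitely many forbidden induced subgraphs. Sections 4 and 5 deal with Step 2. We prove Theorem 1.3 in Section 6 and Theorem 1.2 in Section 7.

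## 2 Preliminaries

"Contains" always refers to induced subgraphs. A class is *finitely defined* if it is given by finitely many forbidden induced subgraphs.

For $Z\subseteq V(G)$, let $\operatorname{cutrk}(Z)$ be the binary rank of the adjacency matrix between $Z$ and $V(G)\setminus Z$. The *linear rank-width* $\operatorname{lrw}(G)$ is the least $k$ for which some vertex ordering has all prefixes of cut-rank at most $k$. The *rank-width* is the least $k$ for which some subcubic tree with leaf set $V(G)$ has all its edge cuts of cut-rank at most $k$. Graphs of maximum degree at most $2$ have linear rank-width at most $2$.

A *$q$-flip* partitions the vertices into at most $q$ sets and complements the edges inside some sets and between some pairs of sets. It changes every cut-rank by at most $q$. Concatenating orderings gives the following.

**Lemma 2.1.** *Let $\emptyset=Z_0\subseteq\dots\subseteq Z_n=V(G)$ have cut-rank at most $q$. If $\operatorname{lrw}(G[Z_{i+1}\setminus Z_i])\le w$ for all $i$, then $\operatorname{lrw}(G)\le w+2q$.*

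We use three known results. A set $X$ is *well-linked* if $\operatorname{cutrk}(Z)\ge\min(|X\cap Z|,|X\setminus Z|)$ for every $Z$.

**Theorem 2.2** (Oum and Seymour [20]). *A graph of rank-width greater than $k$ has a well-linked set of size $k$.*

An *$(m,r)$-pattern* is a graph on $[m]\times[r]$ with the following properties. Each layer $[m]\times\{j\}$ is a clique or an independent set. Non-consecutive layers are complete or anti-complete to each other. Between two consecutive layers, adjacency is given by one of the relations $=,\ne,\le,\ge,<,>$ on the first coordinate.

**Theorem 2.3** (Separator Lemma of Duron, Mählmann and Toruńczyk [14]). *Suppose that, for some $m_0$ and $r_0$, no graph in $\mathcal C$ contains an $(m_0,r_0)$-pattern. Then there are an integer $k$ and a function $f$ with the following property. If $G\in\mathcal C$ and $X\subseteq V(G)$ has size at least $f(m)$, then $V(G)$ has a partition $V_1,\dots,V_m$ into sets meeting $X$ such that, for every $\alpha$, the adjacency matrix between $\bigcup_{i<\alpha}V_i$ and $\bigcup_{i>\alpha}V_i$ has rank at most $k$.*

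A set $X$ is *titanic* if every partition of $X$ into three possibly empty parts has a part of cut-rank at least $\operatorname{cutrk}(X)$.

**Lemma 2.4** (Hliněný and Oum [16]). *Let $G$ have rank-width at most $k\ge1$, and let $X$ be titanic with $\operatorname{cutrk}(X)\le k$. Then there is a subcubic tree, whose leaves are $X$ and the vertices outside $X$, in which all edge cuts have cut-rank at most $k$.*

## 3 Arrays

Let $Y$ be a graph and $A\subseteq V(Y)^2$. The *array* $Y^A$ has vertices $y_t$ for $y\in V(Y)$ and $t\in\mathbb Q$. The vertices $y_t$ and $z_t$ are adjacent if $yz\in E(Y)$. For $s<t$, the vertices $y_s$ and $z_t$ are adjacent if $(y,z)\in A$.

Fixing $t$ gives a *strand*. Fixing $y$ gives a *layer*, which we also call $y$; it is a clique or an independent set. An array is *in* a class if all its finite induced subgraphs are. We say that $A$ *has $q$ colours* if, for some colouring of $V(Y)$ with $q$ colours, membership of $(y,z)$ in $A$ depends only on the colours of $y$ and $z$.

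Define a digraph $D$ on $V(Y)$ by putting $y\to z$, for $y\ne z$, when exactly one of $yz\in E(Y)$ and $(y,z)\in A$ holds. Let $\Lambda$ be the underlying graph of $D$, and call its edges *links*. There are five kinds of pairs of distinct layers.

| Kind | Pairs among $(y,z),(z,y)$ in $A$ | $yz\in E(Y)$ | Arcs |
|---|---|---|---|
| null | neither | no | none |
| full | both | yes | none |
| M-link (matching) | neither | yes | both |
| C-link (co-matching) | both | no | both |
| ordered link $y\Rightarrow z$ | only $(y,z)$ | either | one |

M-links and C-links are *unordered*. A pair is *dense* if it is full, a C-link or an ordered link.

We use two symmetries. *Reversing* the order of $\mathbb Q$ reverses $\Rightarrow$ and $D$. If the layers split into two parts that are independent in the array, we may take the *bipartite complement*. This reverses $\Rightarrow$, exchanges M-links with C-links, exchanges null with full across the parts, and preserves $D$.

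An *array path* is an array whose layers $y^1,\dots,y^r$ form a shortest directed path of $D$. Thus its unordered links join consecutive layers only, and

$$\text{for } i<j,\quad y^iy^j\in E(Y)\iff (y^i,y^j)\in A,\quad\text{except that the opposite holds if } j=i+1. \tag{$*$}$$

The *out-rank* of a set $Z$ is the rank of the matrix of arcs leaving $Z$. If $A$ has $q$ colours, then $\operatorname{cutrk}(Z)$ exceeds the out-rank by at most $q$. Ordering the strong components of $D$ so that no arc goes forward, Lemma 2.1 gives:

$$\text{if all strong components induce linear rank-width at most } w,\text{ then } \operatorname{lrw}(Y)\le w+2q. \tag{$**$}$$

**Lemma 3.1.** *Let $\mathcal C$ be defined by forbidden graphs on at most $h$ vertices. Let $Y_1,\dots,Y_h$ be disjoint coloured induced subgraphs of some $G\in\mathcal C$ that contain the same coloured graphs on at most $h$ vertices. Suppose that, for $i<j$, adjacency from $Y_i$ to $Y_j$ is given by a fixed relation $A$ on the colours. Then $Y_1^A$ is in $\mathcal C$.*

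*Proof.* Any $h$ vertices of the array meet at most $h$ strands. Copy the vertices of the $i$th of these strands into $Y_i$. ∎

The next proof starts, as in [14], by applying Theorem 2.3 to a well-linked set. Directed paths replace the well-quasi-ordering assumption made there. Brignall [5] showed that excluding patterns does not imply that assumption.

**Lemma 3.2.** *A finitely defined class $\mathcal C$ has bounded rank-width if the following two conditions hold.*

1. *For some $r$, no array in $\mathcal C$ has $\Lambda=P_r$.*
2. *For every $q$ there are $d$ and $b$ with this property. If $Y^A$ is in $\mathcal C$, $A$ has $q$ colours and $S\subseteq V(Y)$, then some set $Z\supseteq S$ of out-rank at most $b$ lies within distance $d$ from $S$ in $D$.*

*Both conditions hold if, for some $r$, there is no array path with $r$ layers in $\mathcal C$.*

*Proof.* Let $h$ be as in Lemma 3.1. An $(h,r)$-pattern consists of $h$ strands of an array with $\Lambda=P_r$. If the pattern is in $\mathcal C$, then so is this array. Hence Theorem 2.3 applies. Let $k$ be its constant, let $q=4^k$, and take $d$ and $b$ from condition 2.

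Suppose that $G\in\mathcal C$ has very large rank-width. Apply Theorem 2.3 to a well-linked set $X$, with $m$ large. For each $\alpha$, give each vertex of $\bigcup_{i<\alpha}V_i$ a label $\lambda_\alpha\in[2^k]$ recording its neighbourhood in $\bigcup_{i>\alpha}V_i$. Define labels $\rho_\alpha$ on $\bigcup_{i>\alpha}V_i$ symmetrically.

Let $\alpha<\beta$. Adjacency between $x\in\bigcup_{i<\alpha}V_i$ and $y\in\bigcup_{i\ge\beta}V_i$ is a function of $\lambda_\alpha(x)$ and $\rho_{\beta-1}(y)$. By Ramsey's theorem there are many indices $1<\alpha_1<\alpha_2<\cdots$ such that all their pairs give the same function.

Cut the sequence $V_1,\dots,V_m$ just before each $V_{\alpha_i}$, obtaining *blocks*. Colour the block starting at $V_{\alpha_i}$ by $(\lambda_{\alpha_{i+1}},\rho_{\alpha_i-1})$. In the first and last blocks, choose the undefined coordinate arbitrarily. Then one relation $A$ on $q$ colours gives all adjacencies from a block to later, non-consecutive blocks. So every arc of the digraph defined by $G$ and $A$ advances by at most one block.

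Take many windows of $d+2$ consecutive blocks, separated from each other by at least one block, and each with more than $b+q$ blocks on either side. By the pigeonhole principle and Lemma 3.1, one window $Y$ has $Y^A$ in $\mathcal C$. Apply condition 2 to its first block. The resulting set $Z$ avoids the last block of $Y$.

Add to $Z$ all blocks before $Y$. This creates no new leaving arcs, so the resulting set has cut-rank at most $b+q$ in $G$. Both it and its complement contain more than $b+q$ vertices of $X$, a contradiction.

For the last statement, condition 2 holds with $Z$ the set of all vertices reachable from $S$. For condition 1, suppose that $\Lambda$ is the path $y^1\cdots y^r$. Form new strands from the vertices $y^i_{t+\varepsilon_i}$, where $\varepsilon_{i+1}=\varepsilon_i$ at unordered links and $\varepsilon_{i+1}<\varepsilon_i$ at ordered links. Well-separated new strands are strands of an array path, which is therefore in $\mathcal C$. ∎

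The following lemma is an elementary relative of the extraction of templates in [2].

**Lemma 3.3.** *Let $\mathcal C$ be finitely defined and of bounded rank-width, and let $w$ be an integer. Every $G\in\mathcal C$ of sufficiently large linear rank-width has disjoint induced subgraphs $Y$ and $Y'$ of linear rank-width greater than $w$ such that, for some $A$:*

1. *$Y^A$ is in $\mathcal C$ and its digraph $D$ is strongly connected;*
2. *if $A=\emptyset$, then $Y$ and $Y'$ are connected and anti-complete to each other.*

*Proof.* Root a decomposition tree of $G$ of width at most $k$, and let $q=2^k$. Call a node *heavy* if the leaves below it induce linear rank-width greater than $w+2q$. The heavy nodes form a rooted subtree.

Suppose that this subtree has fewer than $m$ leaves. Traverse the decomposition depth-first, taking heavy children first and using an optimal ordering for each maximal non-heavy set. Every prefix is a union of at most $m$ node sets and a prefix of one non-heavy set. Hence $\operatorname{lrw}(G)\le km+w+2q+k$.

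So $G$ has many disjoint heavy sets. Colour each of them with at most $q$ colours according to the neighbourhoods outside it. By Ramsey's theorem, we may assume that adjacency from an earlier set to a later one is given by a fixed relation $A$ on the colours. By $(**)$, each set has a strong component of linear rank-width greater than $w$.

Choose $h\ge 2$ of these components that contain the same coloured graphs on at most $h$ vertices, with $h$ as in Lemma 3.1. Let $Y$ and $Y'$ be the first two. Statement 1 follows from Lemma 3.1. Statement 2 holds because $Y$ and $Y'$ use the same colours. ∎

## 4 Triangle-Free Arrays

Fix $H\in\{S_{1,2,3},\,P_1+S_{1,1,3},\,K_{1,3}+P_2,\,K_{1,3}+3P_1\}$. Call an array *admissible* if it is $H$-free and each of its triangles lies in one strand. If $H=S_{1,2,3}$, we require that there be no triangles at all. The layers of an admissible array are independent.

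We write $[c\mid a\mid bb'\mid dd'd'']$ for an induced $S_{1,2,3}$ with centre $c$ and the three listed legs. This graph is its own bipartite complement.

Let $W$ be the bipartite graph with two vertices $a,b$ on one side and eight on the other: three adjacent to $a$ only, one to $b$ only, one to both and three to neither. We write $W(a,b)$ for a copy of $W$, and the eight further vertices are found in the layers under discussion. Both $W$ and its bipartite complement contain the other three choices of $H$.

**Lemma 4.1.** *Let $y$ be linked to $x$ and $z$ in an admissible array. Then one of the following holds.*

- *(a) The pair $xz$ is null, and either $x\Rightarrow y\Leftarrow z$ or $x\Leftarrow y\Rightarrow z$.*
- *(b) The three layers form a cyclic triangle of ordered links.*
- *(c) The pair $xz$ is null, and $xy$ and $yz$ are both M-links or both C-links.*
- *(d) Two of the three pairs are M-links, and the third is an M-link, a C-link or full.*
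- *(e) $H=S_{1,2,3}$, the pair $xz$ is null, and exactly one of $xy$ and $yz$ is ordered.*

*Moreover, $x\Rightarrow y\Leftarrow z\Rightarrow w$ implies $x\Rightarrow w$.*

*Proof.* **Both links are ordered.** If both point to $y$, or both away from it, then an edge between layers $x$ and $z$ gives a triangle meeting two strands. So (a) holds. Now let $x\Rightarrow y\Rightarrow z$. Then $(x,z)\notin A$, as otherwise $x_1y_2z_3$ is a triangle. If $xz$ is not dense, we find $[z_6\mid y_3\mid y_1z_2\mid y_5x_4y_7]$ and $W(y_1,y_3)$. So (b) holds.

**Exactly one link is ordered**, say $y\Rightarrow z$. If $(x,z)\in A$, then a late vertex of $z$ completes a triangle. The previous case, applied at $z$, excludes $z\Rightarrow x$. So $xz$ is not dense. If $xy$ is a C-link, then $xz$ is null, since otherwise $y_1x_2z_2$ is a triangle.

If $xy$ is an M-link, we find $W(y_1,y_3)$, with $x_3$ as the private neighbour of $y_3$. For a C-link, the symmetries give the bipartite complement of $W$. Hence $H=S_{1,2,3}$. If $xz$ were an M-link, then $yz\notin E(Y)$ and we would find $[y_1\mid z_2\mid z_3x_3\mid z_4x_4y_4]$. So (e) holds.

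**Both links are unordered.** By the previous case, $xz$ is not ordered. Two M-links give (c) or (d). Two C-links force $xz$ to be null. So let $xy$ be an M-link and $yz$ a C-link. Then $xz$ is not dense. If it is null, we find:

- $[y_1\mid x_1\mid z_3y_2\mid z_2y_3x_3]$, which becomes $P_1+S_{1,1,3}$ when $y_2$ is replaced by $x_4$;
- the claw on $z_1,y_2,y_3,y_4$, which is anti-complete to the edge $x_1y_1$ and to $x_5,x_6,x_7$.

So (d) holds.

For the last statement, $xz$ and $yw$ are null by (a). This excludes $w\Rightarrow x$. If $xw$ is not ordered, then by the symmetries we may assume that it is not dense. We find $[z_3\mid w_5\mid w_7z_6\mid y_4x_1y_2]$ and $W(y_2,w_4)$. ∎

An array is of *two-class type* if $V(Y)$ splits into non-empty classes with $U_1\Rightarrow U_2$, meaning that $x\Rightarrow y$ for all $x\in U_1$ and $y\in U_2$. It is of *three-class type* if $V(Y)$ splits into non-empty classes with $U_1\Rightarrow U_2\Rightarrow U_3\Rightarrow U_1$. In both cases, pairs within a class must be null. In the three-class type, a directed triangle of $D$ is either a triangle of $Y$ or an *independent transversal*, that is, an independent set meeting all three classes.

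**Lemma 4.2.** *Consider an admissible array in which $\Lambda$ is connected, $|V(Y)|\ge2$ and all links are ordered. Then it is of two-class or three-class type, and $Y$ has no independent transversal. If $H=P_1+S_{1,1,3}$, then any two classes induce a $(P_2+P_3)$-free subgraph of $Y$.*

*Proof.* If no layer has both an incoming and an outgoing link, then the last statement of Lemma 4.1 gives the two-class type. Otherwise there is a cyclic triangle. Take a maximal sub-array of three-class type, and suppose that a further layer $v$ is linked to it, say $v\Rightarrow y\in U_2$. Applying (b) twice gives $U_3\Rightarrow v$ and $v\Rightarrow U_2$. So $v$ can be added to $U_1$, a contradiction.

An ordered link contains $K_{1,3}+3P_1$. If $x\Rightarrow y\Rightarrow z\Rightarrow x$ is an independent transversal, then we find $[x_1\mid y_5\mid y_3z_5\mid y_7x_5z_2]$. We also find an $S_{1,1,3}$ with centre $x_5$, leaves $z_1,z_2$ and leg $y_6z_7y_5$, which is anti-complete to $z_5$. Finally, $x_5,z_1,z_2,z_3,z_7,y_5$ induce $K_{1,3}+P_2$.

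If two classes contain $P_2+P_3$, consider the class of the middle vertex of the $P_3$. Other strands supply a vertex of the opposite class that is complete to it, and one that is anti-complete to it. This gives $P_1+S_{1,1,3}$. ∎

**Lemma 4.3.** *Consider an admissible array in which $\Lambda$ is connected.*

1. *If all links are M-links and no full pair is at distance $2$ in $\Lambda$, then $A=\emptyset$.*
2. *If all links are C-links, then $\Lambda$ is bipartite and $A$ consists of all pairs across the bipartition. So $Y$ is the bipartite complement of $\Lambda$.*
3. *If the array is triangle-free and has M-links and C-links but no ordered links, and $H\ne S_{1,2,3}$, then $Y$ is complete bipartite and $\Lambda$ has diameter at most $2$.*

The extra hypothesis in statement 1 holds in every triangle-free array.

*Proof.* (1) Let $v^0\cdots v^d$ be a shortest path of $\Lambda$ with a full pair of ends. Then $d\ge3$. We find
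$$[v^0_1\mid v^d_2\mid v^1_1v^2_1\mid v^d_3v^{d-1}_3v^{d-2}_3].$$
We also find $W(v^0_1,v^{d-1}_3)$, with its isolated vertices in layer $v^1$.

(2) We claim that the ends of an induced path of $\Lambda$ of length at least $2$ are full if the length is odd, and null if it is even. A shortest counterexample of even length gives a triangle meeting two strands. One of odd length is the bipartite complement of the configuration in (1). This proves the claim. It follows that $\Lambda$ has no induced odd cycle, since triangles are excluded by Lemma 4.1.

(3) Some layer $y$ has an M-link and a C-link $yz$. Let $K$ be the component containing $y$ of the graph of C-links. By (d), all vertices of $K$ are M-linked to the same set $N$, and $N$ is closed under C-links. Suppose that $x\in N$ is M-linked to some $v\notin K$. Then $vy$ and $vz$ are null. We find $W(y_1,x_5)$, with $z_2,\dots,z_5$ and $v_5,\dots,v_8$ on the other side. Hence $V(Y)=K\cup N$, and the statement follows. ∎

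A *track* is a sequence $p_1,\dots,p_n$ that induces a path or the bipartite complement of a path. In the second case we call it a *co-path*; then $p_ip_j$ is an edge exactly when $|i-j|$ is odd and greater than $1$.

**Proposition 4.4.** *Let $H\in\{S_{1,2,3},P_1+S_{1,1,3}\}$. If $Y^A$ is a $(K_3,H)$-free array path with at least $300$ layers, then $Y$ is a track.*

*Proof.* Suppose that eight consecutive layers are joined by ordered links. Three consecutive layers forming a cyclic triangle would be a directed triangle of $D$, which Lemma 4.2 and triangle-freeness exclude. So the layers alternate between two classes. Number seven consecutive ones $0,\dots,6$ so that the links point to the even layers. By $(*)$, the graph $Y$ contains $[1\mid 0\mid 4\,5\mid 6\,3\,2]$, and hence $P_2+P_3$. This is impossible for both choices of $H$.

So unordered links occur throughout the path. If $H=P_1+S_{1,1,3}$, then ordered and unordered links cannot meet, and Lemma 4.3 completes the proof. From now on let $H=S_{1,2,3}$. Outcome (d) of Lemma 4.1 cannot occur in a triangle-free array path.

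**Claim 1.** *Let $zy$ be ordered, and let $y,x,w$ be consecutive layers (in either direction) joined by unordered links. Then $zw$ is ordered, and in $Y$ the vertex $z$ is adjacent to both or neither of $y$ and $w$.*

The pairs $zx$ and $yw$ are null. By the symmetries, assume that $yx$ and $xw$ are M-links and that $y\Rightarrow z$. If the claim fails, then some $z_s$ is adjacent to exactly one of $y_t$ and $w_t$, with $s,t>2$. Indeed, take $(s,t)=(4,3)$ if $zw$ is not dense, $(3,4)$ if it is dense and not ordered, and $(3,3)$ if it is ordered. Then $z_s$ is the centre of an $S_{1,2,3}$ with legs $y_1$, $y_2x_2$ and $\{y_t,x_t,w_t\}$. ◇

Suppose that two consecutive links are unordered. By Claim 1, Lemma 4.1 and $(*)$, the links next to them on the path are also unordered. So the path consists entirely of M-links or entirely of C-links. An ordered link $y^iy^j$ with $j-i$ minimum would contradict (e) or Claim 1. Hence Lemma 4.3 shows that $Y$ is a track.

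We may thus assume that no two consecutive links are unordered, and we derive a contradiction.

**Claim 2.** *Let $xy$ be unordered, and let $wx$ and $yz$ be ordered. Then $x\Rightarrow w$ if and only if $y\Rightarrow z$. The pair $wz$ is not ordered, and it is dense if and only if $xy$ is an M-link.*

By Lemma 4.1, $xz$ and $wy$ are null and $wz$ is not ordered. Assume by the symmetries that $xy$ is an M-link and $y\Rightarrow z$. If $wz$ is not dense, we find $[z_5\mid y_1\mid y_2x_2\mid y_4x_4w_3]$ or $[z_5\mid y_1\mid y_4x_4\mid y_2x_2w_3]$. If $wz$ is dense and $w\Rightarrow x$, we find $[z_3\mid y_1\mid y_2x_2\mid w_4x_5y_5]$. ◇

So the ends of an unordered link away from the ends of the path are both *sources* (all their ordered links point away) or both *sinks*.

**Claim 3.** *Let $x,y,z,u$ be consecutive layers (in either direction). Let $xy$ be unordered, and let $yz$ and $zu$ both point to $z$ or both away from it. Then $xu$ is null if $xy$ is an M-link, and full otherwise.*

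By Lemma 4.1, $xz$ and $yu$ are null and $xu$ is not a link. Assume that $xy$ is an M-link and $y\Rightarrow z$. If $xu$ is full, we find $[u_3\mid x_6\mid x_5y_5\mid z_4y_1z_2]$. ◇

Choose an unordered link $xy$ near the middle of the path. After reversing if necessary, it is an M-link between sources or a C-link between sinks. Let $w,x,y,z,u,p$ be consecutive layers in the direction of the path. Once some of these layers are known to form a bipartite array, we may take its bipartite complement if necessary, so that $xy$ is an M-link and $y\Rightarrow z$. We call this *normalising*.

**Case 1.** *The link $zu$ is unordered.* The pairs $xz$ and $yu$ are null, so we normalise. One of the following applies; the last row uses $(*)$.

| $zu$ | Condition | Induced $S_{1,2,3}$ |
|---|---|---|
| M-link | $(u,x)\notin A$ | $[y_1\mid z_2\mid z_3u_3\mid z_5y_4x_4]$ |
| M-link | $(u,x)\in A$ | $[x_5\mid u_1\mid u_2z_2\mid u_4z_4y_3]$ |
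| C-link | $(x,u)\notin A$ | $[y_1\mid x_1\mid z_2u_4\mid z_4y_3x_3]$ |
| C-link | $(x,u)\in A$ | $[u_4\mid x_1\mid x_4y_4\mid z_3y_2z_4]$ |

**Case 2.** *The links $zu$ and $up$ are ordered.* By Claim 2, $y$ lies in no cyclic triangle. So Lemma 4.2 shows that $y,z,u,p$ have classes $\{y,u\}$ and $\{z,p\}$. The pairs $xz$ and $xp$ are null by (e), so we normalise. Then $xu$ is null by Claim 3, and $(*)$ gives $[y_1\mid z_2\mid z_3u_3\mid p_3y_3x_3]$.

**Case 3.** *The link $zu$ is ordered and $up$ is unordered.* As before, $yu$ is null. By Claim 2, the layers $x,y,u,p$ are all sources or all sinks. The pairs $wy$, $xz$ and $zp$ are null, and Claim 3 determines $xu$ and $yp$. One of $wz$ and $xu$ is full, so $wu$ is null by triangle-freeness.

The pair $xp$ is null or full. Suppose that it is full. Triangle-freeness and Claim 3 then force $xy$ and $up$ to be M-links, and we find $[x_1\mid p_2\mid p_4u_4\mid y_1z_3y_2]$. So $xp$ is null, and we normalise all six layers. Now $wz$ is full and $xu$ is null.

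- If $up$ is a C-link, then $yp$ is full, and we find $[y_1\mid x_1\mid z_3u_2\mid p_2y_4x_4]$.
- If $up$ is an M-link and $(w,p)\notin A$, then $(*)$ gives $[w_3\mid z_1\mid x_3y_3\mid z_3u_3p_3]$.
- If $up$ is an M-link and $(w,p)\in A$, then $wp$ is full, as $p$ is a source. We find $[z_4\mid y_1\mid y_3x_3\mid w_2p_5u_5]$. ∎

## 5 Diamond-Free Arrays

In this section $H\in\{P_1+P_2+P_3,\,P_1+P_5\}$. Both graphs are induced subgraphs of $P_1+S_{1,1,3}$.

A *triple clique* consists of seven strands of an array with three clique layers $k,k',k''$, in which $kk'$ and $k'k''$ are M-links and $kk''$ is null or an M-link. It contains the path $k_2k_1k'_1k'_3k''_3$ and the $P_2+P_3$ on $k''_3k''_4$ and $k'_1k_1k_2$. So any vertex that is anti-complete to four of its strands gives a copy of $H$.

**Lemma 5.1.** *Let $Y^A$ be $(\mathrm{diamond},H)$-free with $\Lambda$ connected. Then one of the following holds.*

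- *(i) The array is triangle-free.*
- *(ii) $Y$ has a dominating vertex and $\Lambda$ has diameter at most $2$.*
- *(iii) The array contains a triple clique, and $Y$ is a $3$-flip of a graph of maximum degree at most $2$.*
- *(iv) $H=P_1+P_5$ and $A=\emptyset$.*
- *(v) The array is of three-class type.*

*In (ii)–(iv), all links are unordered.*

*Proof.* A vertex with two neighbours in a clique, and not in that clique, is complete to it. So a pair involving a clique layer is null, an M-link or full, and in the last case both layers are cliques. Fullness partitions the clique layers into *groups*, and every layer is linked to at most one layer of each group.

**Case 1.** *All layers are cliques.* If there are at most two, then (ii) holds. Otherwise a three-vertex path of $\Lambda$ meets three groups and gives a triple clique. A fourth group would give $H$. So (iii) holds.

**Case 2.** *There are layers of both kinds.* Let $ky$ be a link with $k$ a clique and $y$ independent. Let $z$ be another layer linked to $k$ or $y$.

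Suppose that $z$ is a clique. Then $kz$ is not full, and $y_1k_1k_2$, $z_3z_4$, $y_5$ form $P_1+P_2+P_3$. Also, $y_5$ is anti-complete to the path $y_1k_1k_2z_2z_3$ (if $kz$ is a link) or $k_2k_1y_1z_1z_2$ (if not). So $z$ is independent.

Suppose that $yz$ is a C-link or ordered. Choose $z_p$ adjacent to $y_s$ and $y_t$ but not to $y_r$, where $p\notin\{s,t\}$. With new indices $q$ and $q'$, the vertex $y_r$ is anti-complete to the path $k_qk_sy_sz_py_t$, and also to $k_qk_{q'}+y_sz_py_t$.

Suppose that $yz$ is an M-link and $kz$ is null. Then $y_4$ is anti-complete to the path $z_1y_1k_1k_2y_2$, and also to $y_3z_3+y_1k_1k_2$.

Hence $z$ is independent and linked to $k$, and $yz$ is an M-link if it is a link. Repeating the argument shows that $k$ is M-linked to all other layers, so (ii) holds.

**Case 3.** *All layers are independent.* A triangle meeting two strands has a vertex that is alone in its strand. A slightly shifted copy of that vertex gives a diamond. So the array is admissible for $P_1+S_{1,1,3}$. If there is an ordered link, then Lemmas 4.1 and 4.2 give (i) or (v). We may thus assume that all links are unordered and that $Y$ has a triangle. In every triangle of $Y$, at least two pairs are M-links and the third is an M-link or full.

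Let $H=P_1+P_5$. If $y$ is M-linked to both layers of a dense pair $xz$, then $y_1x_1z_3x_2y_2$ and $y_4$ form $H$. By Lemma 4.1, all links are therefore M-links. Lemma 4.3(1) gives (iv).

Let $H=P_1+P_2+P_3$. Outcome (c) with M-links contains $3P_3$, so (d) holds whenever an M-link meets another link. Let $Q$ be a maximal clique of $Y$ with $|Q|\ge3$. Each of its vertices has an M-link inside $Q$.

Suppose that some $v\notin Q$ is linked to $Q$. By (d), $v$ is M-linked to some $y\in Q$, which is then its only neighbour in $Q$. Let $yx$ be an M-link in $Q$. By (d), $vx$ is a C-link. Take a third vertex $x'\in Q$. If $xx'$ is an M-link, then so is $vx'$ by (d), a contradiction. So $xx'$ is full, $yx'$ is an M-link and $vx'$ is a C-link. Then $x,x',v$ give a triangle meeting three strands.

Hence $Y$ is complete, and (ii) holds. ∎

Arrays of type (v) can have arbitrarily long shortest directed paths. We show that they nevertheless have small cuts.

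**Lemma 5.2.** *There is a constant $b$ such that every $(\mathrm{diamond},H)$-free array of three-class type has the following properties.*

1. *For every $S\subseteq V(Y)$, some set $Z\supseteq S$ of out-rank at most $b$ lies within distance $9$ from $S$.*
2. *If $D$ is strongly connected, then $\operatorname{lrw}(Y)\le b$.*

*Proof.* By Lemma 4.2, any two classes induce a $(P_2+P_3)$-free graph, and there is no independent transversal. In particular:

(T) If $u$ and $v$ are in one class, and $u$ has neighbours $x$ and $y$ in different classes that are both non-adjacent to $v$, then $xy$ is an edge.

Write $N^+$ for out-neighbourhoods in $D$.

**Claim 1.** *If $u$ and $v$ are in one class and $|N^+(v)\setminus N^+(u)|\ge3$, then $N^+(u)\subseteq N^+(v)$.*

Take $y,y'\in N^+(v)\setminus N^+(u)$ in one class, and suppose that $x\in N^+(u)\setminus N^+(v)$. If $x$ is in the class of $y$, these five vertices induce $P_2+P_3$. Otherwise one of $u,v$ is adjacent to all of $x,y,y'$ and the other to none of them. Then (T) gives a diamond. ◇

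Consider the bipartite graph between two classes. Two incomparable neighbourhoods on one side differ by exactly one vertex in each direction, and neither of their two owners has a twin. So vertices of different degrees have nested neighbourhoods. The vertices $u_i$ of a given degree are either all twins, or have distinct neighbourhoods that are all of the form $R\cup\{v_i\}$ or all of the form $R\setminus\{v_i\}$.

In the second case, the $u_i$ and $v_i$ induce a matching with at least two pairs or a co-matching with at least three pairs. We call this graph a *cell*, and we call $u_i$ and $v_i$ *partners*. Cells between the same two classes are disjoint. Every other vertex of the two classes is complete or anti-complete to the opposite side of a cell.

Let $Y^*$ be obtained from $Y$ by changing the adjacency of all partner pairs. In $Y^*$, the neighbourhoods of one class in another class are nested.

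**Claim 2.** *Every component of the graph of partner pairs has at most three vertices.*

Let $y$ have partners $x$ and $z$, in cells $K$ and $L$ respectively. Let $y'\ne y$ be a vertex of $K$ in the class of $y$.

Suppose that $L$ is a co-matching. Then $y$ has two neighbours in $L$, and it has a neighbour in $K$ that is not adjacent to $y'$. By (T) and diamond-freeness, $y'$ has a neighbour in $L$. So $y'$ is adjacent to the whole opposite side of $L$, except possibly its own partner. In particular, $y'z$ is an edge. Take $x'\in K$ adjacent to $y'$ but not to $y$. By (T), $x'y'z$ is a triangle.

Choose partners $y''z''$ in $L$ with $y''\notin\{y,y'\}$. The vertex $y''$ is adjacent to $z$, so by diamond-freeness it is not adjacent to $x'$. It is not adjacent to $z''$ either, so $x'z''$ is an edge. Now $x',y',z,z''$ induce a diamond. Hence $L$ is a matching, and by symmetry so is $K$.

Let $x'y'$ and $y''z''$ be partner pairs in $K$ and $L$ that avoid $y$. Suppose that $xz$ is not an edge. By (T), $y'$ is adjacent to $z$. So $y'$ lies outside $L$ and is adjacent to $z''$. Likewise $y''$ is adjacent to $x'$. As $y$ is adjacent to neither $x'$ nor $z''$, the pair $x'z''$ is an edge. Then $x',z'',y',y''$ induce a diamond.

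So $xyz$ is a triangle. Since no edge lies in two triangles, the claim follows. ◇

Call a set *thin* if its vertices have a bounded number of distinct neighbourhoods in $Y^*$. Suppose that a set lies in one class and that $|N^+(v)\setminus N^+(v')|\le4$ for all its members $v,v'$. Then it is thin, because its neighbourhoods in $Y^*$ differ in at most $12$ vertices and are nested in each class.

Let $L_t$ be the set of vertices at distance $t$ from $S$ in $D$.

**Claim 3.** *The set $L_t$ is thin for $t\ge3$.*

Suppose that $v,v'\in L_t$ are in one class and $|N^+(v)\setminus N^+(v')|\ge5$. Then $N^+(v')\subseteq N^+(v)$. Let $x''\to x'\to x\to v$ be the end of a shortest path from $S$ to $v$. Then $x\to v'$ as well.

If $x'$ is in the third class, then $x'x$ lies in two directed triangles, which gives a diamond. So $x'$ is in the class of $v$. Since $x\in N^+(x')\setminus N^+(v)$, Claim 1 gives $|N^+(v)\setminus N^+(x')|\le2$. Hence $|N^+(x')\setminus N^+(v')|\ge3$, and so $N^+(v')\subseteq N^+(x')$. This contradicts $v'\to x''\to x'$. ◇

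Partners lie on a common directed $4$-cycle, so their distances from $S$ differ by at most $3$. For $t\ge3$, let $Z_t$ be the union of the partner components that meet $L_0\cup\dots\cup L_t$. Arcs leaving $Z_t$ start in the thin set $L_t\cup\dots\cup L_{t+6}$, and $Y$ and $Y^*$ agree across this cut. So $Z_t$ has bounded out-rank. Taking $Z=Z_3$ proves statement 1.

For statement 2, choose vertices $r$ and $s$ whose distance $\delta$ from $r$ to $s$ is maximum, and let $S=\{r\}$. We show that $L_0\cup L_1\cup L_2$ is thin.

- If $\delta\ge5$, its vertices have distance $\delta-2$, $\delta-1$ or $\delta$ to $s$. Apply Claim 3 to the reversed array.
- If $\delta\le4$, take a vertex $u$ of minimum out-degree in a class. The vertices at distance $3$ or $4$ from $u$ form a thin set. By Claim 1, a vertex $v$ of this class at distance $2$ from $u$ has $|N^+(v)\setminus N^+(u)|\le2$, and hence $|N^+(u)\setminus N^+(v)|\le2$. So the whole class is thin.

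Thus $Z_3$ and all sets $Z_{t+1}\setminus Z_t$ are thin. By Claim 2, each of them induces a bounded flip of a graph whose components have at most three vertices. Lemma 2.1 completes the proof. ∎

## 6 The Proof of Theorem 1.3

Let $\mathcal C$ be one of the four classes in Theorem 1.3. It remains to deal with long tracks.

**Lemma 6.1.** *Let $P=p_1,\dots,p_{300}$ be a track in $G\in\mathcal C$, and let $z\notin P$. Then either $z$ has the same neighbours in $P$ as some $p_j$, or the neighbours of $z$ among $p_{10},\dots,p_{291}$ form the empty set or a parity class.*

*Proof.* Suppose first that $P$ is a co-path and that $z$ has neighbours of both parities. By diamond-freeness, $z$ has at most three of each parity. Then $z$ is anti-complete to an $S_{1,1,3}$ in $P$. This is possible only if $\mathcal C$ is the class of $(K_3,S_{1,2,3})$-free graphs.

In that class, the neighbours of $z$ lie in three consecutive positions. Let $p_i$ be the first of them; by symmetry we may assume that $i\ge4$. For a distant index $j$ with $j-i$ odd, we find $[p_i\mid z\mid p_jp_{i-2}\mid p_{i-3}p_{j+1}p_{i-1}]$, a contradiction.

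So if $P$ is a co-path, then $G[P\cup\{z\}]$ is bipartite, and we replace it by its bipartite complement. If $P$ is a path, then $\mathcal C$ is one of the triangle-free classes. In both cases we now have a path in which the set $N$ of indices of neighbours of $z$ contains no two consecutive integers.

An $S_{1,2,3}$ with centre $p_i$, where $i\in N$, gives a contradiction. Indeed, a distant non-neighbour of $z$ on the path extends it to $P_1+S_{1,2,3}$. In the complemented case, choose this vertex with the parity opposite to $i$. The resulting copies of $S_{1,2,3}$ and $P_1+S_{1,1,3}$ are then their own bipartite complements.

Call $i$ *inner* if $8\le i\le293$. Suppose that some inner $i\in N$ has $i+1,i+2,i+3\notin N$.

- If $i-2\notin N$, we find $[p_i\mid z\mid p_{i-1}p_{i-2}\mid p_{i+1}p_{i+2}p_{i+3}]$.
- If $i-2\in N$ and there is some $j\in N\setminus\{i-2,i,i+4\}$, we find $[p_i\mid p_{i-1}\mid zp_j\mid p_{i+1}p_{i+2}p_{i+3}]$.
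- If $N=\{i-2,i,i+4\}$, the first configuration occurs at $i+4$.

Hence $N=\{i-2,i\}$, which is the first outcome of the lemma. The same applies to the left of $i$.

Otherwise $N$ either has no inner element or spans the inner range with gaps $2$ and $3$. A gap between inner elements $i$ and $i+3$ can occur only in the uncomplemented case. It gives $[z\mid p_a\mid p_bp_{b+1}\mid p_ip_{i+1}p_{i+2}]$ for distant $a,b\in N$, and a distant non-neighbour of $z$ again extends this to $P_1+S_{1,2,3}$. So the second outcome holds. ∎

**Theorem 1.3 (restated).** *The class $\mathcal C$ has bounded rank-width.*

*Proof.* Let $\mathcal C'$ consist of the graphs in $\mathcal C$ with no track on $300$ vertices and no triple clique. This class is finitely defined. In the triangle-free cases it has bounded rank-width by Proposition 4.4 and Lemma 3.2.

In the diamond-free cases, Lemma 5.1 and Proposition 4.4 show that every array in $\mathcal C'$ with $\Lambda$ connected is of three-class type or has no shortest directed path on $300$ vertices. They also show that $\Lambda\ne P_{300}$, using the shifted strands from the proof of Lemma 3.2. This gives condition 1 of Lemma 3.2.

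For condition 2, we treat each component of $\Lambda$ separately. In components of three-class type we use Lemma 5.2(1). In the other components we take all vertices reachable from $S$. No colour occurs in two components of three-class type, so there are at most $q$ of them. Hence $\mathcal C'$ has bounded rank-width in these cases too.

Next, suppose that $G\in\mathcal C$ contains a triple clique. Extend its three layers to maximal cliques. A vertex outside these cliques has at most one neighbour in each, so it is anti-complete to four strands, which is impossible. Thus the three cliques cover $G$. After deleting at most three shared vertices, $G$ is a $3$-flip of a graph of maximum degree at most $2$.

Let $c\ge4$ bound the rank-width of all graphs considered so far. Suppose that $G\in\mathcal C$ has rank-width greater than $c$, and choose $G$ with as few vertices as possible. Then $G$ has no twins, and it contains a track $P=p_1,\dots,p_{300}$.

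Suppose that $z\notin P$ has the same neighbours in $P$ as $p_j$, where $20\le j\le281$. Some vertex $v\notin P\cup\{z\}$ distinguishes $z$ from $p_j$. Replacing $p_j$ by $z$ gives a second track, and the neighbourhoods of $v$ on the two tracks differ exactly in position $j$. But in positions $10,\dots,291$, Lemma 6.1 allows only the empty set or a parity class, possibly changed in two positions $l-1$ and $l+1$. No two such sets differ exactly in $j$, a contradiction.

Let $X=\{p_{22},\dots,p_{279}\}$. We have shown that adjacency between $X$ and each vertex outside $P$ depends only on parity. Let $G'$ be obtained by shortening the track by two vertices inside $X$, keeping these adjacencies. Let $X'$ be the shortened set.

Any set of at most seven vertices of $G'$ misses a vertex of $X'$, and the two vertices can be reinserted there. So $G'\in\mathcal C$, and $G'$ has rank-width at most $c$.

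We claim that $X'$ is titanic. There are two vectors $o$ and $e$ such that the adjacency row of each vertex of $X'$ equals $o$ or $e$, according to parity, except at the two adjacent positions on the track. Let $g\le2$ be the rank of $\{o,e\}$ on the columns outside $X'$. Then $\operatorname{cutrk}(X')\le g+2$. Consider a partition of $X'$ into three parts.

- Suppose that a part has a maximal run of at least four consecutive vertices. Use the columns outside $X'$ and the two positions bordering the run. The rows of the run span $o$, $e$ and the unit vectors of these two positions. A non-zero combination of $o$ and $e$ is either zero on the track or non-zero at many track positions outside $X'$. So the part has cut-rank at least $g+2$.
- Otherwise the part changes at least $60$ times along $X'$. So there are five indices $j$ of the same parity, pairwise at least four apart, such that one part contains each $p_j$ and no $p_{j+1}$. They give a $5\times5$ identity matrix or its complement. So this part has cut-rank at least $4$.

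Apply Lemma 2.4 to $X'$, and replace the leaf $X'$ by a caterpillar listing $X$ in order. The old cuts keep their ranks, and the prefixes of $X$ have cut-rank at most $4$. So $G$ has rank-width at most $c$, a contradiction. ∎

## 7 The Proof of Theorem 1.2

Suppose that $\mathcal C$ is finitely defined and has bounded rank-width. By Lemma 3.3, it suffices to bound $\operatorname{lrw}(Y)$ for the arrays $Y^A$ in $\mathcal C$ with $D$ strongly connected. We call such arrays *strong*. We need one bipartite class first.

**Lemma 7.1.** *The class of $(K_{1,3}+P_2)$-free bipartite graphs has bounded linear rank-width.*

*Proof.* Let $G$ have parts $U$ and $V$, and let $A=U\times V$. By $(**)$, we may assume that $D$ is strongly connected.

Suppose that $G$ has an induced matching $u_1v_1,\dots,u_9v_9$. Call a vertex *small* if it has at most two neighbours in the matching, and *big* otherwise. A big vertex is complete to the opposite side of the matching.

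Let $Z$ be the set of small vertices that have a small neighbour. Then $G[Z]$ has maximum degree at most $2$, since a claw in $Z$ would be anti-complete to a matching edge. A big vertex $u\in U$ is complete to $Z\cap V$ and to the big vertices of $V$. Indeed, a non-neighbour there would lie in an edge that is anti-complete to a claw formed by $u$ and three of the $v_i$. The same holds with $U$ and $V$ exchanged.

List first the big vertices of $U$ together with the small vertices of $V\setminus Z$, then $Z$, and then the rest. No arc goes from an earlier to a later part. So $V(G)=Z$, and we are done. Since $K_{1,3}+P_2$ is its own bipartite complement, we may also assume that $G$ has no co-matching with nine pairs.

Now order $U$ as $u_1,\dots,u_n$ by non-decreasing degree. Then $|N(u_j)\setminus N(u_i)|\le2$ for $j\le i$. Let $S_i=\bigcup_{j\le i}N(u_j)$. A minimal cover of $S_i\setminus N(u_i)$ by neighbourhoods yields an induced matching, so $|S_i\setminus N(u_i)|\le16$. Likewise, at most $16$ vertices of $N(u_i)$ have a non-neighbour among $u_{i+1},\dots,u_n$.

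Thus all but $32$ vertices of $S_i$ are complete to $\{u_i,\dots,u_n\}$. The ordering $S_1,u_1,S_2\setminus S_1,u_2,\dots$ therefore has width at most $33$. ∎

**Proposition 7.2.** *For $H\in\{K_{1,3}+3P_1,\,K_{1,3}+P_2,\,P_1+S_{1,1,3}\}$, the class of $(K_3,H)$-free graphs has bounded linear rank-width.*

*Proof.* The rank-width is bounded by Theorems 1.1 and 1.3. Consider a strong array. By Lemma 4.1, either all its links are ordered or none is.

A strongly connected orientation of a complete tripartite graph has a directed triangle [4]. So Lemma 4.2 excludes the three-class type. In the two-class type, $H\neq K_{1,3}+3P_1$ and $Y$ is $(K_{1,3}+P_2)$-free, so Lemma 7.1 applies.

By Lemma 4.3, it remains to consider the cases where $Y$ is $\Lambda$ with $A=\emptyset$, or $Y$ is the bipartite complement of $\Lambda$. In both cases, the array or its bipartite complement is a disjoint union of copies of $\Lambda$. Each choice of $H$ has a bipartition for which it is its own bipartite complement. Hence $\Lambda$ is claw-free for the first two choices of $H$, and so has maximum degree at most $2$. For the third choice, $\Lambda$ is $S_{1,1,3}$-free.

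So it suffices to consider a connected $(K_3,S_{1,1,3})$-free graph $G$. If its linear rank-width is large, Lemma 3.3 gives subgraphs $Y$ and $Y'$ of large linear rank-width. As above, all links are C-links or all are M-links.

With C-links, $\Lambda$ is $(P_2+P_3)$-free, because $S_{1,1,3}$ is a bipartite complement of $P_1+P_2+P_3$. So Lemma 7.1 bounds $\operatorname{lrw}(Y)$.

With M-links, $Y$ and $Y'$ are connected and anti-complete to each other. An $S_{1,1,3}$-free tree is a path or has radius at most $2$, so $Y$ contains an induced cycle $C$. Some vertex $z$ with a neighbour $u\in C$ also has a neighbour in the component of $G-N[C]$ that contains $Y'$. As $G$ is triangle-free, there is an induced path $zz'z''$ with $z'$ and $z''$ in that component. This path, $u$ and the two neighbours of $u$ on $C$ induce $S_{1,1,3}$, a contradiction. ∎

**Proposition 7.3.** *For $H\in\{P_1+P_2+P_3,\,P_1+P_5\}$, the class of $(\mathrm{diamond},H)$-free graphs has bounded linear rank-width.*

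*Proof.* By Theorem 1.3, we may consider a strong array, and we apply Lemma 5.1. Outcome (i) is covered by Proposition 7.2 and outcome (v) by Lemma 5.2(2). Outcome (iii) is immediate. In outcome (ii), deleting the dominating vertex leaves a disjoint union of cliques.

In outcome (iv), $Y$ is $P_5$-free. So let $G$ be a connected $(\mathrm{diamond},P_5)$-free graph of large linear rank-width, and apply Lemma 3.3 again. Only outcome (iv) is possible. So $G$ contains connected subgraphs $Y$ and $Y'$ that are anti-complete to each other and are not cliques. By diamond-freeness, no vertex is complete to either of them. Hence a shortest path between them can be rerouted at each end to finish with two vertices of $Y$ and two of $Y'$, while remaining induced. This gives a $P_5$, a contradiction. ∎

**Proposition 7.4.** *For $H\in\{K_{1,3},\,2P_1+P_3\}$, the class of $(H,\overline H)$-free graphs has bounded linear rank-width.*

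*Proof.* By Theorem 1.1, we may consider a strong array. Every ordered link contains $H$ or $\overline H$, and so does every link between a clique layer and an independent layer. After complementing if necessary, all layers are independent and all links are unordered.

Let $H=K_{1,3}$. A dense pair contains a claw, so $A=\emptyset$. Then $Y$ has neither a claw nor a triangle, so it has maximum degree at most $2$.

Let $H=2P_1+P_3$. If $yz$ is dense, then every other layer $x$ is dense to $y$ or $z$, since otherwise $y_1z_2y_3$, $x_4$, $x_5$ form $H$. So $V(Y)$ splits into classes such that a pair is dense exactly when it meets two classes.

Each class induces a disjoint union of cliques in $Y$. If $z$ has C-links to $y$ and $y'$ in one class, then $yy'\in E(Y)$, since otherwise $y_1z_2y_3$, $y_2$, $y'_2$ form $H$.

Every link contains $P_1+P_2$, and $\overline H$ is the join of $K_2$ and $P_1+P_2$. So there are at most three classes. If there is an M-link, then there are at most two classes, and only one of them has M-links.

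Without M-links, $\Lambda$ has maximum degree at most $2$. With M-links, the connected graph $\Lambda$ consists of one clique and an independent set whose vertices have disjoint neighbourhoods. In both cases $\Lambda$ has bounded linear rank-width, and $Y$ is a $3$-flip of $\Lambda$. ∎

For the lower bounds we use a construction of the kind studied in [1].

**Lemma 7.5.** *The classes of $P_6$-free bipartite graphs and $(P_2+P_4)$-free bipartite graphs have unbounded linear rank-width.*

*Proof.* Let $Q_1$ be an edge, and call one of its ends a *point*. Obtain $Q_{k+1}$ from three copies of $Q_k$ by adding a vertex $r$ adjacent to all points. The neighbourhoods of the non-points form a laminar family. So $Q_k$ is $P_6$-free, and its bipartite complement is $(P_2+P_4)$-free.

We show by induction that $\operatorname{lrw}(Q_k)\ge k$. In an ordering of $Q_{k+1}$, each copy has a cut of rank at least $k$. Take the middle one of these three cuts. The other two copies and $r$ form a connected graph, so one of its edges crosses this cut. One end of this edge has no neighbour in the middle copy. Hence the cut has rank at least $k+1$. ∎

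We can now prove the dichotomy.

*Proof of Theorem 1.2.* Equivalence preserves boundedness of linear rank-width. Indeed, complementation is a $1$-flip, and every component of a paw-free graph is triangle-free or complete multipartite [19].

The listed classes have bounded linear rank-width. Items 1 and 3 are immediate, and item 2 is proved in [7]. The case $(K_3,S_{1,2,2})$ is proved in [9]. The remaining cases follow from Propositions 7.2–7.4.

Conversely, suppose that the linear rank-width is bounded. Up to equivalence, the pair occurs in Theorem 1.1, either in the list or among the five exceptions. If $H_1\subseteq_i P_4$, then [7] gives item 1 or 2, up to complementation. So assume that $H_1\not\subseteq_i P_4$. Items 2, 4, 6 and 7 of Theorem 1.1, and the two exceptions involving the diamond, are covered by items 3, 5, 6 and 7 of our list.

In item 3 of Theorem 1.1 and in the two triangle-free exceptions, $H_1$ contains a triangle. Either $H_2$ is covered by our item 4 or $H_2\subseteq_i S_{1,2,3}$. By Lemma 7.5, $H_2$ contains neither $P_6$ nor $P_2+P_4$. Every such induced subgraph of $S_{1,2,3}$ is contained in $P_1+S_{1,1,3}$ or $S_{1,2,2}$.

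Finally, let $H_1\subseteq_i$ gem and $H_2\subseteq_i P_1+P_4$, $P_5$ or $P_2+P_3$. If $H_1$ is not the gem, then it is contained in the paw or the diamond, and item 4 or 5 holds. If $H_1$ is the gem, then the class includes all $(P_4,H_2)$-free graphs, so $H_2$ is a threshold graph by [7]. Then $H_2\subseteq_i P_1+P_3$ or $H_2\subseteq_i 2P_1+P_2$. Complementing both graphs gives item 4 or 5. ∎

## 8 Concluding Remarks

We classified the boundedness of linear rank-width for all pairs of forbidden induced subgraphs, and that of rank-width for all $(K_3,H)$-free classes. Of the five exceptions in Theorem 1.1, only $(\mathrm{gem},P_2+P_3)$ is not treated here for rank-width. Its linear rank-width is unbounded by Theorem 1.2.

Our bounds depend on Ramsey's theorem and on Theorem 2.3, and we have not computed them. Small explicit bounds, such as the one given for $(K_3,S_{1,2,2})$-free graphs in [9], would be of interest.

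Lemmas 3.2 and 3.3 hold for any finite number of forbidden graphs. A natural next step is to apply them to three or more forbidden graphs, and to ask whether boundedness of linear rank-width can be decided from a finite list of forbidden graphs.
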